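\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The sharp admissibility constant of convex least squares under block symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee proved that no estimator improves on least squares by more than a universal factor at every point of a convex set, and asked for the best constant. The published bounds, stated as a ratio of risks, are about $10^{-2}$ from below and $1/2$ from above. We show that the constant converges to $1/2$ in high dimension, uniformly over all convex constraints and penalties that are symmetric within blocks. This class contains $\ell_p$ balls, SLOPE, group norms, all unitarily invariant norms, and arbitrary convex couplings of them. For a single block the convergence has a polynomial rate. For blocks of arbitrary sizes we obtain the same leading constant with a logarithmic remainder. The proof uses the stationary law of a Markov chain that adds noise and then applies the estimator. The constant for sets with no symmetry remains open.
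\end{abstract}

\noindent\textit{Key words}: approximate admissibility, convex least squares, symmetric penalty, rearrangement, Bayes risk.

\section{Introduction}

Least squares with a convex constraint or penalty is the standard way to use structural information about a high-dimensional mean. The Lasso \cite{tib}, the group Lasso \cite{yuanlin}, SLOPE \cite{slope} and singular value thresholding all have this form. Such estimators need not be optimal in either classical sense. They can be inadmissible, as Stein's phenomenon shows, and their maximal risk can exceed the minimax risk by a power of the dimension \cite{chatterjee,prasadan}.

Chatterjee \cite[Theorem 1.4]{chatterjee} found an optimality property that always holds. There is a universal $c>0$ such that, for every closed convex set and every competing estimator, the set contains a point where the competitor's risk is at least $c$ times the risk of least squares. He asked for the optimal value of $c$. Chen, Guntuboyina and Zhang \cite{cgz} extended the result to convex penalties and proved that the optimal constant $C^*$ satisfies
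\[
6.05\times10^{-6}\le C^*\le 1/2 .
\]
They left its exact value as an open problem. Kur, Putterman and Rakhlin \cite{kpr} gave a short proof for constraints based on Brouwer's theorem, and report the lower bound $10^{-2}$. To our knowledge, no better published bound covers the classes studied here.

The number $1/2$ has a Bayesian meaning. A sample from the posterior has the same law as the signal, and its mean squared error is exactly twice the Bayes risk \cite{blau}. Transporting the posterior mean optimally to the prior does at least as well \cite{freirich,trillos}. In those works the prior is given and the estimator is built from it. Our problem is the reverse one: the estimator is given, and we need a prior under which it performs like a posterior sample. The priors in \cite{chatterjee,cgz} are laws of maximizers of localized Gaussian processes, and the comparison of risks under them loses large constants. We choose a prior whose law the estimator reproduces, up to a slight contraction.

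\subsection{Our contributions}
\begin{itemize}
\item We determine the asymptotic admissibility constant of block-symmetric constraints and penalties. It equals $1/2$ as the smallest block size tends to infinity, uniformly in the number of blocks, the penalty and the noise level (Corollaries \ref{cor:mult} and \ref{cor:limit}). We assume no separability, smoothness or boundedness.
\item For one block of size $n$, the constant is within $O(n^{-1/300})$ of $1/2$ (Theorem \ref{thm:one}). This covers every convex penalty invariant under signed permutations and every unitarily invariant convex matrix penalty.
\item For blocks of arbitrary sizes, we prove a nonasymptotic inequality with leading constant $1/2-\varepsilon$, in which only the small blocks contribute a remainder (Theorem \ref{thm:main}). For Besov bodies this remainder does not depend on the resolution.
\end{itemize}
These results answer Chatterjee's question asymptotically for the symmetric class. They do not determine the unrestricted constant $C^*$.

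\section{Statement of the problem}

\subsection{Model description}

Let $\Hs$ be a finite-dimensional Euclidean space. We observe
\[
Y=\theta+Z,\qquad Z\sim\mathcal N(0,I).
\]
Other noise levels reduce to this one by scaling. Let $f:\Hs\to(-\infty,\infty]$ be proper, convex and lower semicontinuous. The parameter space is $\Theta=\{f<\infty\}$, and the estimator is
\[
\Pi(y)=\arg\min_{t\in\Hs}\Big\{\tfrac12\|y-t\|^2+f(t)\Big\}.
\]
Constrained least squares is the case where $f$ vanishes on a closed convex set and is infinite elsewhere. For a measurable estimator $T$, put $R(\theta,T)=\E\|T(\theta+Z)-\theta\|^2$. Following \cite{cgz}, define
\[
A(f)=\inf_T\ \sup_{\theta\in\Theta}\ \frac{R(\theta,T)}{R(\theta,\Pi)},\qquad \text{with } 0/0=1 .
\]

We take $\Hs=\Hs_1\oplus\dots\oplus\Hs_J$, where $\Hs_j=\R^{a_j\times b_j}$ carries the Frobenius inner product. The \emph{size} of block $j$ is $n_j=a_j\vee b_j$. Each block has a group $G_j$ of one of two types.
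\begin{itemize}
\item \textbf{Row type.} $G_j$ permutes the rows and applies a separate orthogonal map to each row. If $b_j=1$, this is the group of signed permutations.
\item \textbf{Matrix type.} $G_j$ consists of the maps $x\mapsto UxW$ with $U$ and $W$ orthogonal.
\end{itemize}

\begin{condition}[Block symmetry]\label{cond}
The function $f$ is invariant under $G=G_1\times\dots\times G_J$.
\end{condition}

With $J=1$, Condition \ref{cond} covers $\ell_p$ norms, SLOPE, the group Lasso with equal groups, and the Schatten norms, used as penalties or as constraints. With $J>1$, it covers the sparse group Lasso \cite{simon}, with one block per group, and Besov balls in wavelet coordinates, with one block per level. The blocks may be coupled by $f$ in any convex way.

\subsection{Notation and preliminaries}

Throughout, $C$ is an absolute constant that may change from line to line, and $\|X\|_{L_2}=(\E\|X\|^2)^{1/2}$. For $x\in\Hs_j$ we define a sorted vector $x\dn\in\R^{m_j}$.
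\begin{itemize}
\item In the row type, $m_j=a_j$ and $x\dn$ lists the Euclidean norms of the rows in nonincreasing order.
\item In the matrix type, $m_j=a_j\wedge b_j$ and $x\dn$ lists the singular values in nonincreasing order.
\end{itemize}
The Cauchy--Schwarz and rearrangement inequalities in the first case, and von Neumann's trace inequality in the second, give
\begin{equation}\label{vn}
\ip{x}{y}\le\ip{x\dn}{y\dn},\qquad \|x\dn\|=\|x\| .
\end{equation}
In particular, $x\mapsto x\dn$ is $1$-Lipschitz.

By \cite{moreau}, $\Pi$ is the gradient of the differentiable convex function $\varphi(y)=\max_t\{\ip yt-\|t\|^2/2-f(t)\}$, and
\begin{equation}\label{firm}
\|\Pi(y)-\Pi(y')\|^2\le\ip{\Pi(y)-\Pi(y')}{y-y'} .
\end{equation}
Hence $\Pi$ is $1$-Lipschitz. Under Condition \ref{cond}, $\varphi$ is invariant and $\Pi$ is equivariant. Since $-I\in G$, we also have $\Pi(0)=0\in\Theta$ and $\E\,\Pi(Z)=0$.

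For a prior $\pi$ with finite second moment, let $\theta\sim\pi$ be independent of $Z$, and let $\delta=\E[\theta\mid Y]$. Write
\[
V_j=\E\|\theta_j\|^2,\qquad q_j=\E\|\delta_j\|^2\le V_j,\qquad V=\sum_jV_j .
\]
The Bayes risk and the average risk of least squares are
\[
r(\pi)=V-\sum_jq_j,\qquad R(\pi)=\E\|\Pi(Y)-\theta\|^2 .
\]
If $\pi(\Theta)=1$ and $r(\pi)\ge cR(\pi)-c'$, then for every $T$ some $\theta\in\Theta$ satisfies $R(\theta,T)\ge cR(\theta,\Pi)-c'$. Otherwise we could integrate the opposite strict inequality and obtain a contradiction. It is therefore enough to construct a prior.

Section \ref{sec:prior} constructs the prior and reduces the problem to one error term, which Section \ref{sec:error} bounds. Sections \ref{sec:many} and \ref{sec:one} contain the main results, and Section \ref{sec:upper} shows that their constant is optimal. Condition \ref{cond} is assumed throughout. The proofs are in the appendix.

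\section{A stationary prior}\label{sec:prior}

We need the following two concentration properties.

\begin{definition}
A prior is \emph{$L$-regular} if every $1$-Lipschitz $F:\Hs\to\R$ satisfies $\operatorname{Var}F(\theta)\le L$ and, whenever $\Pb\{F(\theta)\ge t\}<1/2$,
\[
\Pb\{F(\theta)>t+x\}\le \Pb\{F(\theta)\ge t\}\,e^{-x^2/(2L)}\qquad\text{for all }x\ge0 .
\]
\end{definition}

\begin{lemma}\label{lem:prior}
The image of a standard Gaussian vector under a $\sqrt L$-Lipschitz map is $L$-regular. Moreover, let $L\ge1$ and $\kappa=\sqrt{L/(L+1)}$. There is a $G$-invariant, $L$-regular prior $\pi_L$ with $\pi_L(\Theta)=1$ such that, for $\theta\sim\pi_L$, the vector
\[
\theta^+=\kappa\,\Pi(\theta+Z)
\]
again has law $\pi_L$.
\end{lemma}

Under $\pi_L$, define
\[
\Delta_j=\E\ip{\theta_j-\theta_j^+}{\delta_j},\qquad \Delta=\sum_j\Delta_j .
\]

\begin{lemma}\label{lem:reduce}
Under $\pi=\pi_L$, we have $V\le L\,R(\pi)$ and
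\[
r(\pi)+\Delta\ \ge\ \Big(\frac12-\frac1{2L}\Big)R(\pi).
\]
\end{lemma}

\begin{remark}
The proof shows that $\E\|\theta^+-\theta\|^2=2r(\pi)+2\Delta$. Thus $2\Delta$ is the excess risk of $\theta^+$ over a posterior sample. The contraction $\kappa<1$ provides a stationary law and concentration even when $\Theta$ is unbounded. It costs only $1/(2L)$ in the constant.
\end{remark}

\section{Bound on the error term}\label{sec:error}

Both $\theta^+$ and $\delta$ are gradients of invariant convex functions, evaluated at $Y$. The next lemma shows that such gradients are sorted in the same way. It is a special case of the theory of Lewis \cite{lewis}, and we include a proof for completeness.

\begin{lemma}\label{lem:align}
Let $F,H:\Hs\to\R$ be convex, differentiable and $G$-invariant. For Lebesgue-almost every $y$ and every $j$,
\[
\ip{\nabla_jF(y)}{\nabla_jH(y)}=\ip{(\nabla_jF(y))\dn}{(\nabla_jH(y))\dn}.
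\]
\end{lemma}

Sorted vectors are described, up to a small relative error, by logarithmically many averages. We use a geometric partition of the kind that Birg\'e \cite{birge} introduced for monotone densities.

\begin{lemma}\label{lem:part}
Let $m\ge1$ and $0<h\le1$. There is an orthogonal projection $P$ on $\R^m$, of rank at most $2h^{-1}\log(2m)$, such that all nonnegative nonincreasing $u,v\in\R^m$ satisfy
\[
0\le\ip{(I-P)u}{(I-P)v}\le h\|u\|\|v\| .
\]
\end{lemma}

These two lemmas give the central estimate.

\begin{lemma}\label{lem:delta}
Under $\pi_L$, for every $j$ and every $0<h\le1$,
\begin{align}
\Delta_j&\le hV_j+2\sqrt{2Lh^{-1}\log(2m_j)\,V_j},\label{dense}\\
\Delta_j&\le q_j .\label{sparse}
\end{align}
\end{lemma}

Bound \eqref{dense} is effective when $V_j$ is large. When $V_j$ is small we use \eqref{sparse}, together with the fact that the data then say very little about $\theta_j$.

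\begin{lemma}\label{lem:low}
Let $\pi$ be any $G$-invariant $L$-regular prior with $L\ge1$. If $n_j\ge e^{32}$ and $V_j\le\sqrt{n_j}$, then
\[
q_j\le C\,L\,(\log n_j)\,n_j^{-1/(64L)}\,V_j .
\]
\end{lemma}

\begin{remark}
This bound is relative to $V_j$, however small $V_j$ is. For this reason the errors can be summed over any number of large blocks without producing a remainder.
\end{remark}

\section{Main results for several blocks}\label{sec:many}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $f$ satisfy Condition \ref{cond}, let $0<\varepsilon<1/2$, and put
\[
n_\varepsilon=\exp\{C_0\varepsilon^{-1}\log(1/\varepsilon)\},\qquad
D_\varepsilon=C_0\,\varepsilon^{-5}\sum_{j:\,n_j<n_\varepsilon}\log(2m_j).
\]
Then the prior $\pi=\pi_{1/\varepsilon}$ satisfies $r(\pi)\ge(1/2-\varepsilon)R(\pi)-D_\varepsilon$. Consequently, for every estimator $T$ there is $\theta\in\Theta$ with
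\[
R(\theta,T)\ \ge\ \Big(\frac12-\varepsilon\Big)R(\theta,\Pi)-D_\varepsilon .
\]
\end{theorem}

If all blocks are large, the remainder vanishes.

\begin{corollary}\label{cor:mult}
If $f$ satisfies Condition \ref{cond} and $n=\min_jn_j\ge3$, then
\[
A(f)\ \ge\ \frac12-C\,\frac{\log\log n}{\log n}.
\]
\end{corollary}

\begin{remark}
For a Besov ball with dyadic levels $n_j=2^j$, only $O(\log n_\varepsilon)$ levels are small. Hence $D_\varepsilon\le C\varepsilon^{-7}\log^2(1/\varepsilon)$, whatever the number of levels, the radius and the Besov indices. At noise level $\sigma$, the remainder is multiplied by $\sigma^2$.
\end{remark}

\section{Main results for a single block}\label{sec:one}

With one block, we can choose the prior according to the size of $\E\|\Pi(Z)\|^2$. This gives a polynomial rate.

\begin{theorem}\label{thm:one}
Let $f$ satisfy Condition \ref{cond} with $J=1$ and block size $n$. There is a prior $\pi$ on $\Theta$ with $r(\pi)\ge(1/2-Cn^{-1/300})R(\pi)$. In particular,
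\[
A(f)\ \ge\ \frac12-Cn^{-1/300}.
\]
\end{theorem}

For example, no estimator has less than $1/2-o(1)$ times the risk of least squares at every point of an $\ell_1$ ball, a sorted-$\ell_1$ ball or a nuclear norm ball. The $o(1)$ term is uniform in the radius and in the weights.

\section{A matching upper bound}\label{sec:upper}

The upper bound $1/2$ in \cite{cgz} is obtained from a specific constraint set. Euclidean balls give the same bound within each of our symmetry classes.

\begin{theorem}\label{thm:upper}
Let $f$ be the constraint $\|\theta\|\le\varrho$, and put $\alpha=\E\min\{1,\varrho/\|Z\|\}$. If $\alpha<2/3$, then $A(f)\le1/(2-3\alpha)$.
\end{theorem}

Balls satisfy Condition \ref{cond} for every block structure, and $\alpha\to0$ as $\varrho\to0$. Combining Theorem \ref{thm:upper} with Corollary \ref{cor:mult} identifies the constant.

\begin{corollary}\label{cor:limit}
Let $C^*_n$ be the infimum of $A(f)$ over all block structures with $\min_jn_j\ge n$ and all $f$ satisfying Condition \ref{cond}. Then, for $n\ge3$,
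\[
\frac12-C\,\frac{\log\log n}{\log n}\ \le\ C_n^*\ \le\ \frac12 .
\]
In particular, $C_n^*\to1/2$.
\end{corollary}

\section{Discussion}

We have shown that, under block symmetry, the largest factor by which a competitor can uniformly improve on convex least squares tends to two. The results compare with earlier work as follows.
\begin{itemize}
\item The lower bounds in \cite{chatterjee,cgz,kpr} need no symmetry, but they are far from the upper bound $1/2$. Ours need symmetry and match it in the limit. We have not optimized the rates, and for moderate $n$ the earlier bounds may be numerically better.
\item The argument of \cite{kpr} starts from a point where the estimator has small bias. We use a fixed point in the space of laws. The second moment of the estimator then equals that of the signal up to the factor $\kappa^2$, and this preserves the leading constant.
\end{itemize}

Several questions remain. The main one is whether $C^*=1/2$ for arbitrary convex sets. Lemma \ref{lem:reduce} uses symmetry only through $0\in\Theta$ and $\E\,\Pi(Z)=0$, so the difficulty lies in bounding $\Delta$ when $\Pi$ and the posterior mean share no ordering. It would also be interesting to know whether $A(f)\ge1/2$ holds exactly for each symmetric $f$, and to treat regression with a non-orthogonal design.

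\appendix
\section{Technical proofs}

\subsection{Proof of Lemma \ref{lem:prior}}
Let $H$ be a $\sqrt L$-Lipschitz real function of a standard Gaussian vector. We use two classical facts \cite[Chapters 3 and 10]{blm}. The Gaussian Poincar\'e inequality gives $\operatorname{Var}H\le L$. If $p=\Pb(H\ge t)$, the Gaussian isoperimetric inequality gives
\[
\Pb(H>t+x)\le\bar\Phi\big(\bar\Phi^{-1}(p)+x/\sqrt L\big),
\]
where $\bar\Phi$ is the standard normal tail. Since $\bar\Phi(s+s')\le\bar\Phi(s)e^{-s'^2/2}$ for $s,s'\ge0$, the right side is at most $pe^{-x^2/(2L)}$ when $p\le1/2$. This proves the first claim.

For the second claim we use backward iteration \cite{diaconis}. Let $S_z(t)=\kappa\Pi(t+z)$, take independent standard Gaussian vectors $Z_1,Z_2,\dots$, and set
\[
\theta^{(k)}=S_{Z_1}\circ\dots\circ S_{Z_k}(0).
\]
Each $S_z$ is $\kappa$-Lipschitz, so $\|\theta^{(k+1)}-\theta^{(k)}\|\le\kappa^{k+1}\|Z_{k+1}\|$. Therefore $\theta^{(k)}$ converges almost surely and in $L_2$ to a limit $\theta$. Let $\pi_L$ be its law.

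We have $\theta=S_{Z_1}(\tilde\theta)$, where $\tilde\theta\sim\pi_L$ is independent of $Z_1$. This proves stationarity. It also gives $\theta\in\kappa\Theta\subseteq\Theta$, because $\Theta$ is convex and contains $0$. Invariance follows from the equivariance of $\Pi$.

Changing $(z_1,\dots,z_k)$ to $(z_1',\dots,z_k')$ changes $\theta^{(k)}$ by at most
\[
\sum_{i\le k}\kappa^i\|z_i-z_i'\|\le\Big(\frac{\kappa^2}{1-\kappa^2}\Big)^{1/2}\Big(\sum_{i\le k}\|z_i-z_i'\|^2\Big)^{1/2},
\]
and $\kappa^2/(1-\kappa^2)=L$. Thus each $\theta^{(k)}$ is $L$-regular. The variance bound passes to the limit by $L_2$ convergence. The tail bound passes to the limit by the portmanteau theorem, since $\{F>t+x\}$ is open and $\{F\ge t\}$ is closed. \qed

\subsection{Proof of Lemma \ref{lem:reduce}}
Write $R=R(\pi)$ and $r=r(\pi)$. By stationarity, $\E\|\Pi(Y)\|^2=V/\kappa^2$. The map $\bar\Pi(t)=\E\,\Pi(t+Z)$ is $1$-Lipschitz and vanishes at $0$, so $\|\bar\Pi(t)\|\le\|t\|$. The risk is at least the variance, and hence
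\[
R\ge\E\|\Pi(Y)\|^2-\E\|\bar\Pi(\theta)\|^2\ge V/\kappa^2-V=V/L .
\]

Since $\theta^+$ is a function of $Y$, and $\E\ip\theta\delta=\E\|\delta\|^2=V-r$, we have
\[
\E\ip{\theta^+}{\theta}=\E\ip{\theta^+}{\delta}=V-r-\Delta .
\]
It follows that
\[
R=\frac V{\kappa^2}+V-\frac2\kappa(V-r-\Delta)=\Big(\frac1\kappa-1\Big)^2V+\frac2\kappa(r+\Delta).
\]
Using $V\le LR$, the first term on the right is at most $\frac{1-\kappa}{1+\kappa}R$. Therefore
\[
r+\Delta\ge\frac{\kappa^2}{1+\kappa}R\ge\frac{\kappa^2}2R\ge\Big(\frac12-\frac1{2L}\Big)R. \qquad\qed
\]

\subsection{Proof of Lemma \ref{lem:align}}
Fix $j$ and define a linear isometry $\iota:\R^{m_j}\to\Hs_j$. In the row type, $\iota(u)$ has $i$th row $u_ie_1^\top$. In the matrix type, $\iota(u)$ is the rectangular diagonal matrix with diagonal $u$. Every $y_j$ lies in the $G_j$-orbit of $\iota(y_j\dn)$, and for almost every $y$ the entries of $y_j\dn$ are positive and distinct. Gradients of invariant functions are equivariant, so we may assume that $y_j=\iota(y_j\dn)$.

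Let $x=\nabla_jF(y)$. Every element of $G_j$ that fixes $y_j$ also fixes $x$. In the row type, apply this to the map that negates all but the first entry of one row. In the matrix type, apply it to the map that changes the signs of row $i$ and column $i$ together, or of just one of them if the other does not exist. In both cases we obtain $x=\iota(u)$ for some $u$.

For $g\in G_j$, invariance and convexity give
\[
0=F(gy)-F(y)\ge\ip{x}{gy_j-y_j}.
\]
The group $G_j$ induces all signed permutations on the range of $\iota$. Sign changes show that $u\ge0$, and transpositions show that $u$ is nonincreasing. Thus $x=\iota(x\dn)$. The same holds for $\nabla_jH(y)$, and the claim follows because $\iota$ is an isometry. \qed

\subsection{Proof of Lemma \ref{lem:part}}
Let $s_1=1$ and $s_{k+1}=s_k+\lfloor hs_k\rfloor+1$. Consider the nonempty intervals
\[
I_k=\{s_k,\dots,s_{k+1}-1\}\cap\{1,\dots,m\}.
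\]
Since $s_{k+1}>(1+h)s_k$, their number is at most $1+2h^{-1}\log m\le2h^{-1}\log(2m)$. Let $P$ replace a vector by its average on each interval.

The lower bound is Chebyshev's sum inequality, applied on each interval. For the upper bound, let $e_k=\max I_k$ and $u_{m+1}=0$. The average minimizes squared distance among constants, and $|I_k|-1\le hs_k$. Hence
\begin{align*}
\|(I-P)u\|^2&\le\sum_k\sum_{i\in I_k}(u_i-u_{e_k})^2\le h\sum_ks_k(u_{s_k}^2-u_{e_k}^2)\\
&\le h\sum_{i=1}^mi\,(u_i^2-u_{i+1}^2)=h\|u\|^2 .
\end{align*}
The same bound holds for $v$, and the Cauchy--Schwarz inequality completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:delta}}
The posterior mean is $\delta=\nabla\Lambda(Y)$, where
\[
\Lambda(y)=\log\int\exp\{\ip yt-\|t\|^2/2\}\,\pi_L(dt).
\]
This function is finite, smooth, convex and $G$-invariant. Also $\theta^+=\kappa\nabla\varphi(Y)$, and $Y$ has a density.

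Put $u=\theta_j\dn$, $u^+=(\theta_j^+)\dn$ and $v=\delta_j\dn$. By \eqref{vn} and Lemma \ref{lem:align}, almost surely
\[
\ip{\theta_j}{\delta_j}\le\ip uv,\qquad\ip{\theta_j^+}{\delta_j}=\ip{u^+}v\ge0 .
\]
The second relation gives $\Delta_j\le\E\ip{\theta_j}{\delta_j}=q_j$, which is \eqref{sparse}.

Now take $P$ from Lemma \ref{lem:part}, and let $K$ be its rank. We apply the upper bound of that lemma to $(u,v)$ and the lower bound to $(u^+,v)$. This yields
\[
\Delta_j\le\E\ip{u-u^+}v\le\E\ip{P(u-u^+)}v+h\,\E\big[\|u\|\|v\|\big].
\]
The last term is at most $hV_j$. In an orthonormal basis of the range of $P$, each coordinate of $Pu$ is a $1$-Lipschitz function of $\theta$. Therefore $\E\|Pu-\E Pu\|^2\le KL$. By stationarity, $Pu^+$ has the same law as $Pu$, so
\[
\|P(u-u^+)\|_{L_2}\le2\sqrt{KL}.
\]
Since $\|v\|_{L_2}\le\sqrt{V_j}$ and $K\le2h^{-1}\log(2m_j)$, we obtain \eqref{dense}. \qed

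\subsection{Proof of Lemma \ref{lem:low}}

\textbf{Step 1: one orbit.} Let $x_1,\dots,x_k$ be vectors in a Euclidean space, and put $S=\sum_i\|x_i\|^2$. Let $\xi=(\epsilon_ix_{\tau(i)})_{i\le k}$, with independent uniform signs $\epsilon_i$ and an independent uniform permutation $\tau$. We claim that
\begin{equation}\label{orbit}
\E\big\|\E[\xi\mid\xi+Z]\big\|^2\le\min\{S,\ S^2e^{3S/2}/k\}.
\end{equation}
The first bound is Jensen's inequality. For the second, we use a second moment computation. The density of $\xi+Z$ with respect to the standard Gaussian law $\gamma$ is $\ell(y)=\E e^{\ip y\xi-S/2}$. Since $\E\xi=0$, we have $\ell\ge e^{-S/2}$. Let $w=\ip\xi{\xi'}$, where $\xi'$ is an independent copy of $\xi$. The left side of \eqref{orbit} equals
\[
\int\frac{\|\nabla\ell\|^2}{\ell}\,d\gamma\le e^{S/2}\int\|\nabla\ell\|^2d\gamma=e^{S/2}\,\E[we^w].
\]
The variable $w$ is symmetric and $|w|\le S$. Hence $\E[we^w]=\E[w\sinh w]\le e^S\E w^2$. Finally,
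\[
\E w^2=\frac1k\sum_{i,i'}\ip{x_i}{x_{i'}}^2\le\frac{S^2}k,
\]
which proves \eqref{orbit}.

\medskip\noindent\textbf{Step 2: splitting the block.} Write $n=n_j$. Divide $\Hs_j$ into $n$ slices, namely its rows if $a_j\ge b_j$ and its columns otherwise. For both types, $G_j$ contains all signed permutations of these slices. Put $k=\lfloor\sqrt n/5\rfloor\ge\sqrt n/10$, and partition the slices into sets $B$ with $k\le|B|<2k$. By invariance, $S_B=\|\theta_B\|^2$ has mean
\[
\mu_B=|B|V_j/n\le2/5 .
\]

Fix $B$. By invariance we may write $\theta=g\theta^\circ$, where $\theta^\circ\sim\pi$ and $g$ is an independent uniform signed permutation of the slices in $B$. Given $\theta^\circ$, the coordinates of $Y$ outside $B$ are independent of $(\theta_B,Y_B)$. Jensen's inequality and \eqref{orbit} give
\begin{equation}\label{piece}
\E\|\delta_B\|^2\le\E\big\|\E[\theta_B\mid Y,\theta^\circ]\big\|^2\le\E\min\{S_B,\ S_B^2e^{3S_B/2}/k\}.
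\end{equation}

\medskip\noindent\textbf{Step 3: truncation.} Let $M=(\log n)/8\ge4$. The event $\{S_B\le M\}$ contributes to \eqref{piece} at most
\[
\mu_BMe^{3M/2}/k\le2(\log n)\,n^{-1/4}\mu_B .
\]
The function $\|\theta_B\|$ is $1$-Lipschitz, and $\Pb\{\|\theta_B\|\ge1\}\le\mu_B<1/2$. By regularity, for $t\ge4$,
\[
\Pb(S_B>t)\le\mu_Be^{-(\sqrt t-1)^2/(2L)}\le\mu_Be^{-t/(8L)} .
\]
Consequently,
\[
\E\big[S_B\mathbf 1\{S_B>M\}\big]=M\,\Pb(S_B>M)+\int_M^\infty\Pb(S_B>t)\,dt\le(M+8L)\,n^{-1/(64L)}\mu_B .
\]
Add the two contributions and sum over $B$. Since $\sum_B\mu_B=V_j$ and $L\ge1$, the lemma follows. \qed

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:main}}
Take $L=1/\varepsilon$ and write $R=R(\pi_L)$. By Lemma \ref{lem:reduce}, it suffices to show that $\Delta\le\varepsilon R/2+D_\varepsilon$. We will repeatedly use $V\le R/\varepsilon$.

\medskip\noindent\textbf{Small blocks.} Let $N=\sum_{j:\,n_j<n_\varepsilon}\log(2m_j)$. Apply \eqref{dense} with $h=\varepsilon^2/4$, and then the Cauchy--Schwarz inequality over $j$. This gives
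\begin{align*}
\sum_{j:\,n_j<n_\varepsilon}\Delta_j&\le\frac{\varepsilon^2}4V+2\sqrt{8\varepsilon^{-3}NV}
\le\frac\varepsilon4R+2\sqrt{8\varepsilon^{-4}NR}\\
&\le\frac{3\varepsilon}8R+64\,\varepsilon^{-5}N .
\end{align*}

\noindent\textbf{Large blocks.} Assume $C_0\ge64/\log2$, so that $\log n_\varepsilon\ge64/\varepsilon>32$. Let $n_j\ge n_\varepsilon$. If $V_j>\sqrt{n_j}$, then \eqref{dense} with $h=n_j^{-1/6}$ gives
\[
\Delta_j\le n_j^{-1/6}\big(1+2\sqrt{2L\log(2n_j)}\big)V_j .
\]
If $V_j\le\sqrt{n_j}$, we use \eqref{sparse} and Lemma \ref{lem:low}. In both cases,
\[
\Delta_j\le C\varepsilon^{-1}(\log n_j)\,n_j^{-\varepsilon/64}\,V_j .
\]
The function $x\mapsto xe^{-\varepsilon x/64}$ decreases for $x\ge64/\varepsilon$. Therefore
\[
\sum_{j:\,n_j\ge n_\varepsilon}\Delta_j\le C\varepsilon^{-2}(\log n_\varepsilon)\,n_\varepsilon^{-\varepsilon/64}R
\le CC_0\,\varepsilon^{C_0/64-4}R .
\]
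Since $\varepsilon<1/2$, this is at most $\varepsilon R/8$ when $C_0$ is a sufficiently large absolute constant. Adding the two bounds proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor:mult}}
Take $\varepsilon=C_0\log\log n/\log n$. If $\varepsilon\ge1/2$, there is nothing to prove. Otherwise, note that $C_0\log\log n\ge1$ for $n\ge3$, so $\log(1/\varepsilon)\le\log\log n$. Hence $n_\varepsilon\le n$ and $D_\varepsilon=0$. \qed

\subsection{Proof of Theorem \ref{thm:one}}
By enlarging $C$, we may assume that $n\ge e^{32}$. Let $W=\E\|\Pi(Z)\|^2$.

\medskip\noindent\textbf{Case 1: $W\le\sqrt n$.} Let $\pi$ be the law of $\Pi(Z')$, where $Z'$ is an independent copy of $Z$. This prior is carried by $\Theta$, is invariant and $1$-regular, and has $V=W$. By Lemma \ref{lem:low},
\[
\E\|\delta\|^2\le\beta V,\qquad\beta=C(\log n)\,n^{-1/64}.
\]
We may assume that $\beta\le1$. Then $r(\pi)\ge(1-\beta)V$.

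Put $U=\Pi(\theta+Z)-\Pi(Z)$ and $\rho=\E\ip{\Pi(Y)}\theta$. Since $\Pi(Z)$ is centered and independent of $\theta$, inequality \eqref{firm} gives
\[
\rho=\E\ip U\theta\ge\E\|U\|^2 .
\]
Also $\|U\|\le\|\theta\|$, so $\|\Pi(Y)\|_{L_2}\le2\sqrt V$. Thus $\rho=\E\ip{\Pi(Y)}\delta\le2\sqrt\beta\,V$. Using $\|\Pi(Y)\|_{L_2}\le\sqrt V+\sqrt\rho$, we find
\[
R(\pi)=\E\|\Pi(Y)\|^2+V-2\rho\le2V+2\sqrt{V\rho}\le2\big(1+\sqrt2\,\beta^{1/4}\big)V .
\]
Hence $r(\pi)\ge(1/2-2\beta^{1/4})R(\pi)$, and $\beta^{1/4}\le Cn^{-1/300}$.

\medskip\noindent\textbf{Case 2: $W>\sqrt n$.} Take $\pi=\pi_L$ with $L=n^{1/15}$. By the Lipschitz property and stationarity,
\[
\sqrt W\le\|\Pi(Y)\|_{L_2}+\|\theta\|_{L_2}=(1+1/\kappa)\sqrt V\le3\sqrt V .
\]
So $V\ge\sqrt n/9$. Inequality \eqref{dense} with $h=n^{-1/6}$, together with $V\le LR(\pi)$, gives
\[
\Delta\le CL^{3/2}n^{-1/6}\sqrt{\log n}\;R(\pi)=Cn^{-1/15}\sqrt{\log n}\;R(\pi).
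\]
Lemma \ref{lem:reduce} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:upper}}
Here $\Pi(y)=y\min\{1,\varrho/\|y\|\}$. Its Jacobian has operator norm at most $\min\{1,\varrho/\|y\|\}$ almost everywhere. For every $t$, the variable $\|t+Z\|$ is stochastically larger than $\|Z\|$. Hence $\bar\Pi(t)=\E\,\Pi(t+Z)$ is $\alpha$-Lipschitz. Since $\bar\Pi(0)=0$, we get $\ip{\bar\Pi(\theta)}\theta\le\alpha\|\theta\|^2$. Moreover,
\[
\Pb\{\|Y\|\ge\varrho\}\ge\Pb\{\|Z\|\ge\varrho\}\ge1-\alpha .
\]
For $\|\theta\|\le\varrho$, it follows that
\[
R(\theta,\Pi)\ge(1-\alpha)\varrho^2+(1-2\alpha)\|\theta\|^2\ge(2-3\alpha)\|\theta\|^2 ,
\]
and $R(0,\Pi)>0$. The estimator $T\equiv0$ has risk $\|\theta\|^2$, which proves the claim. \qed

\end{document}
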